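\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\h{{\mathfrak h}}
\def\B{B\mathrm{aut}_1}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}

\title[Gap-two products as classifying spaces]{A short proof of the classification of rational realizations of gap-two products as classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P62; Secondary 55R35, 55P15}

\begin{abstract}
Bai, Liu and Zha recently found all simply-connected $\pi$-finite spaces $X$ for which $\B(X)$ is rationally $K(\Q,n)\times K(\Q,n+2)$. We give a short proof of their theorem. For such a space, the ranks of the homotopy groups, read downwards from the top degree, agree with the first Betti numbers of the homotopy fibre of a map $S^2\to X$. This identity determines the degrees of the generators of the minimal model by a count of monomials. A converse to it shows that the resulting models are realizations. The same criterion applies to every $n\geq2$.
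\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Sullivan models, derivations, semifree modules.}

\maketitle

\section{Introduction}

Fibrations with a given fibre $X$ are classified by a space $B\mathrm{aut}(X)$ built from the self-equivalences of $X$ \cite{St,May}. Sullivan \cite{S} described the rational homotopy type of its universal cover $\B(X)$ by means of the derivations of the minimal model of $X$. A problem of Schlessinger asks which rational homotopy types arise in this way \cite[p.~519]{FHT}.

Much of the work on this problem concerns \emph{$\pi$-finite} spaces, those whose homotopy groups vanish in all large degrees. Yamaguchi \cite{Y} listed the elliptic spaces for which $\B(X)$ has rank one. Lupton and Smith \cite{LS} realized several products of two Eilenberg--MacLane spaces, among them $K(\Q,3)\times K(\Q,5)$, and excluded $\mathbb{C}P^2$ and $S^4$. Bai, Liu and Zha \cite{BLZ1} excluded all even spheres and all products $K(\Q^s,n)\times K(\Q^t,n+1)$. They then settled the case of gap two, as follows. Subscripts on single letters denote degrees.

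\begin{theorem}[{\cite[Theorem 1.1]{BLZ}}]\label{main}
Let $n\geq1$. A simply-connected $\pi$-finite space $X$ with rational homology of finite type satisfies
$$\B(X)\simeq_\Q K(\Q,n)\times K(\Q,n+2)$$
if and only if $n$ and the minimal Sullivan model of $X$ appear, up to isomorphism, in the following list. Differentials that are not displayed are zero.
\begin{enumerate}
\item $n=3$, and the model is $\Lambda(a_2,b_2,x_2,z_3,w_3,y_4)$ with
$$dz=ax,\qquad dw=-bx,\qquad dy=aw+bz.$$
\item $n=4$, and the model is either $\Lambda(x_2,y_5)\otimes\Lambda(u^{(1)}_3,v^{(1)}_3,\dots,u^{(r)}_3,v^{(r)}_3)$ for some $r\geq0$, with
$$dy=x^3+\sum_{i=1}^r u^{(i)}v^{(i)},$$
or $\Lambda(a_2,x_2,w_4,y_5)$ with $dy=x^3+aw$.
\item $n=4m+2$ with $m\geq1$, and the model is $\Lambda(x_2,q_3,a_{2m+1},z_{2m+2},w_{2m+3},y_{4m+3})$ with
$$dq=x^2,\qquad dz=xa,\qquad dw=xz-qa,\qquad dy=z^2+2aw.$$
\end{enumerate}
In particular, such an $X$ exists exactly when $n\in\{3,4\}\cup\{4m+2:m\geq1\}$. Its rational homotopy type is unique unless $n=4$, in which case there are infinitely many.
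\end{theorem}

The proof in \cite{BLZ} is the only one we know of. For $n\geq5$ it builds an auxiliary Sullivan algebra, maps it inductively into the derivations, proves that this map is injective on constant parts, and combines the resulting inequalities with a duality on the generators. It also uses a structural result from \cite{BLZ1}, and it treats $n\leq4$ by separate computations with derivations.

We replace these steps by one exact sequence. The derivations of the minimal model $M=(\Lambda V,d)$ form a minimal semifree $M$-module on $V^*$, so $V^*$ is recovered by applying $\Tor^M(\Q,-)$. In the relevant range, the hypothesis says that this module looks like $H^*(S^2)$. Hence
$$\dim V^{n+1-k}=\dim H^k(F)\qquad(0\leq k\leq n-1),$$
where $F$ is the homotopy fibre of a map $S^2\to X$. The right side is explicit, and comparing the identities for $k$ and $n-k$ leaves room for at most two decomposable monomials. Read in the other direction, the same sequence proves realization, so we never have to compute the homology of a derivation complex by hand.

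Several ideas are taken from earlier work. The module structure on derivations, and the idea of bounding the number of monomials in suspended generators by the number of generators of complementary degree, come from \cite[Section 3]{BLZ1} and \cite[Proposition 4.3]{BLZ}. Our Lemma \ref{sym} sharpens \cite[Lemmas 4.6 and 4.7]{BLZ}. Once the degrees are known, we normalize the differentials much as in \cite{BLZ}, using the remark that generators must occur in differentials \cite[Lemma 4.9]{BLZ}. Homological algebra over the loop space homology was applied to $\B(X)$, in a different form, by Gatsinzi \cite{G}. The new ingredient is the necessary and sufficient criterion of Proposition \ref{crit}. No result of \cite{BLZ1} or \cite{BLZ} is assumed.

\subsection*{Convention.} Coefficients are rational. The letter $X$ denotes a simply-connected $\pi$-finite space with rational homology of finite type. As in \cite{LS}, and as in the formulas of \cite[Section 2]{BLZ}, spaces are understood to be rationalized. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

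\subsection*{Organization.} Section 2 collects the standard facts we need. Section 3 proves the criterion. Sections 4 and 5 apply it for $n\geq5$ and $n\leq4$, respectively.

\section{Preliminaries}

Our reference for rational homotopy theory is \cite{FHT}. Let $M=(\Lambda V,d)$ be the minimal Sullivan model of $X$. Thus $V=V^{\geq2}$ is finite-dimensional, $M^1=0$, $M^2=V^2$ and $dV^2=0$.

Write $\Der_kM$ for the derivations of $M$ that lower degree by $k\in\mathbb Z$. With the differential $D=[d,-]$ and the action $(c\theta)(v)=c\,\theta(v)$, their sum $\Der M$ is a differential graded $M$-module. We identify $V^*$ with the derivations that take constant values on $V$, and write $v^*$ for the elements of a dual basis. Then $\Der M=M\otimes V^*$. The \emph{constant part} of a derivation $\theta$ is its component $\theta_0$ in $1\otimes V^*$. If $d_1$ denotes the quadratic part of $d$, then
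\begin{equation}\label{lin}
(D\theta)(v)\equiv\pm\theta_0(d_1v)\pmod{\Lambda^{\geq2}V},\qquad v\in V.
\end{equation}
So boundaries have zero constant part, and every cycle satisfies $\theta_0(d_1V)=0$.

\begin{theorem}[{Sullivan \cite[Section 11]{S}; see also \cite[Theorem 2.1]{LS}}]\label{sul}
For $k\geq1$ there is an isomorphism $\pi_{k+1}(\B(X))\cong H_k(\Der M)$.
\end{theorem}

Let $R=M\otimes\Lambda\overline V$, with $\overline V^k=V^{k+1}$, be the Sullivan model of the path fibration of $X$ \cite[\S16(b)]{FHT}. It is a semifree resolution of the $M$-module $\Q$, and $d\overline V\subset M^+\otimes\Lambda\overline V$. For a differential graded $M$-module $Z$, put
$$\Tor(Z)=H(R\otimes_MZ).$$
Short exact sequences of modules give long exact sequences in $\Tor$, and there is a natural map $H(Z)\to\Tor(Z)$. If $Z$ is semifree, then $\Tor(Z)=H(Z/M^+Z)$ and this map is induced by the projection \cite[Proposition 6.7]{FHT}.

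\begin{lemma}\label{low}
Let $Z=Z^{\geq0}$, and suppose that $H^k(Z)=0$ for $k<j$. Then $H^k(Z)\to\Tor^k(Z)$ is an isomorphism for $k\leq j$.
\end{lemma}

\begin{proof}
Filter $R\otimes_MZ=\Lambda\overline V\otimes Z$ by the subcomplexes $(\Lambda\overline V)^{\leq i}\otimes Z$. The first of them is $Z$. The later quotients are $(\Lambda\overline V)^i\otimes Z$ for $i\geq1$, with the differential of $Z$, and they have no cohomology in degrees $\leq j$.
\end{proof}

Let $L=\pi_*(\Omega X)$ be the homotopy Lie algebra. Then $L_k=(V^{k+1})^*$, and the bracket is dual to $d_1$ \cite[Theorem 21.6]{FHT}. In particular, an element $\xi\in L_1=(V^2)^*$ has $[\xi,\xi]=0$ if and only if all the quadratic forms in $dV^3\subset\Lambda^2V^2$ vanish at $\xi$.

Such a $\xi$ is also the class of a map $S^2\to X$. This map is modelled by the morphism from $M$ to $H^*(S^2)=\Q\oplus\Q e$ that sends $v\in V^2$ to $\xi(v)e$ and kills $V^{>2}$. We write $K_\xi$ for $H^*(S^2)$ with the resulting $M$-module structure, and $F_\xi$ for the homotopy fibre of the map. We use three classical facts.

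\begin{theorem}\label{std}
With the notation above, the following hold.
\begin{enumerate}
\item {\rm(Eilenberg--Moore; \cite[Proposition 15.8]{FHT})} $\Tor(K_\xi)\cong H^*(F_\xi)$.
\item {\rm(Milnor--Moore; \cite[Theorem 21.5]{FHT})} The Pontryagin algebra $H_*(\Omega X)$ is the enveloping algebra $UL$.
\item {\rm(Poincar\'e--Birkhoff--Witt; \cite[Theorem 21.1]{FHT})} For a graded Lie subalgebra $\h\subset L$, we have $UL\cong U\h\otimes\Lambda(L/\h)$ as graded left $U\h$-modules, and likewise on the right.
\end{enumerate}
\end{theorem}

\section{Reduction to a dimension count}

Let $n\geq2$ and put $N=n+1$. We call $X$, or its model $M$, a \emph{realization} if $\B(X)\simeq_\Q K(\Q,n)\times K(\Q,n+2)$. The free graded commutative algebra on two generators of degrees $n$ and $n+2$ has no nonzero decomposable elements of degree $n+1$ or $n+3$, so its only minimal differential is zero. By Theorem \ref{sul}, $M$ is therefore a realization if and only if
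\begin{equation}\label{hom}
\dim H_k(\Der M)=[k=N]+[k=N-2]\qquad\text{for all }k\geq1.
\end{equation}

Generators of top degree occur in no differential. Their duals are thus cycles, and there are no derivations of higher degree (cf.\ \cite[Proposition 2.2]{LS}). So \eqref{hom} forces
\begin{equation}\label{top}
V^N=\Q y,\qquad V^{>N}=0.
\end{equation}
We assume \eqref{top} from now on.

Fix $\xi\in L_1$, and let $\h$ be the Lie subalgebra that it generates. It is spanned by $\xi$ and $[\xi,\xi]$, so $p=\dim\h$ is $0$, $1$ or $2$. Put
$$W=L/\h,\qquad \alpha_k=\dim W_k=\dim V^{k+1}-[k\leq p]\quad(k\geq1).$$
Let $h_k=\dim\Tor^k(K_\xi)$, and let $h(t)=\sum_kh_kt^k$.

\begin{lemma}\label{series}
The series $h(t)$ is the Poincar\'e series of $\Lambda W$ multiplied by $1+t^2$, $1+t^3$ or $1$, according as $p=0$, $1$ or $2$.
\end{lemma}

\begin{proof}
By Theorem \ref{std}, $h_k=\dim H_k(F_\xi)$. The space $F_\xi$ is a principal $\Omega X$-fibration over $S^2$, whose clutching map $S^1\to\Omega X$ represents $\pm\xi$. Its Wang sequence \cite[Chapter VII]{W} is therefore
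$$(UL)_{k-1}\xrightarrow{\ \xi\ }(UL)_k\longrightarrow H_k(F_\xi)\longrightarrow(UL)_{k-2}\xrightarrow{\ \xi\ }(UL)_{k-1},$$
where the outer maps are multiplication by $\xi$, up to sign. Since $UL\cong U\h\otimes\Lambda W$, it suffices to find the cokernel and kernel of $\xi$ on $U\h$. For $p=0,1,2$, this algebra is $\Q$, $\Q\oplus\Q\xi$, $\Q[\xi]$, respectively. The cokernel is always $\Q$, and the kernel is $\Q$, $\Q\xi$, $0$, respectively.
\end{proof}

Put $\beta_k=h_k-\alpha_k$ for $k\geq1$. By Lemma \ref{series}, $\beta_k\geq0$ and $\beta_1=0$. If $p=0$, then $\beta_2\geq1$. If $p\geq1$, then
\begin{equation}\label{small}
\beta_2=\binom{\alpha_1}{2},\qquad \beta_3=\binom{\alpha_1}{3}+\alpha_1\alpha_2+[p=1].
\end{equation}

The identity on which everything rests is
\begin{equation}\label{key}
\dim V^{N-k}=h_k\qquad\text{for }0\leq k\leq N-2.
\end{equation}
When it holds, for all $k,l\geq1$ with $k+l=N-1$ we have
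\begin{align}
\alpha_l+[l\leq p]&=\alpha_k+\beta_k,\label{one}\\
\beta_k+\beta_l&=[k\leq p]+[l\leq p].\label{two}
\end{align}
Indeed, \eqref{one} restates \eqref{key}, and \eqref{two} is the sum of \eqref{one} and the same equation with $k$ and $l$ exchanged.

\begin{proposition}\label{crit}
A model $M$ satisfying \eqref{top} is a realization if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] The identity \eqref{key} holds for some nonzero $\xi\in(V^2)^*$ that vanishes on $\theta(dy)\in V^2$ for every $\theta\in(V^{N-1})^*$.
\item[(b)] Every cycle in $\Der_kM$ with $k<N$ has zero constant part.
\end{enumerate}
\end{proposition}

\begin{proof}
Regrade $\Der M$ by setting $T^k=\Der_{N-k}M$ and $E^k=(V^{N-k})^*$. Then $T=M\otimes E$ lies in degrees $\geq0$, and
$$T^0=\Q y^*,\qquad T^1=E^1,\qquad T^2=E^2\oplus V^2y^*.$$
The elements of $T^0$ and $V^2y^*$ are cycles, and $D\theta=\pm\theta(dy)y^*$ for $\theta\in T^1$. By \eqref{lin}, $DE^k\subset M^+\otimes E^{<k}$. Hence $T$ is semifree, $\Tor(T)=E$, and the map $H(T)\to\Tor(T)$ takes constant parts. Condition \eqref{hom} says that $H^k(T)\cong H^k(S^2)$ for $k\leq N-1$.

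Suppose that $\phi\colon T^2\to\Q$ is a linear form that vanishes on $DT^1$ but not on all cycles. Define $\xi\in(V^2)^*$ by $\xi(v)=\phi(vy^*)$, and define
$$\rho\colon T\longrightarrow K_\xi$$
by $\rho(y^*)=1$, by $\rho(\theta)=\phi(\theta)e$ on $T^2$, and by zero in the other degrees. This is a chain map. It is $M$-linear, because for degree reasons the only products to check are those of $V^2$ with $y^*$. Both $\rho$ and $H(\rho)$ are surjective. Thus, if $J=\ker\rho$, then \eqref{hom} is equivalent to
\begin{equation}\label{van}
H^k(J)=0\qquad\text{for }k\leq N-1.
\end{equation}
We also have the exact sequence
\begin{equation}\label{les}
\Tor^k(J)\longrightarrow E^k\longrightarrow\Tor^k(K_\xi)\longrightarrow\Tor^{k+1}(J)\longrightarrow E^{k+1}.
\end{equation}

\emph{Necessity.} Assume \eqref{hom}. Since $H^2(T)\neq0$, a form $\phi$ as above exists, and its $\xi$ has the vanishing property in (a). By \eqref{van} and Lemma \ref{low}, $\Tor^k(J)=0$ for $k\leq N-1$. So \eqref{les} gives \eqref{key}.

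We claim that $\xi\neq0$. If $N=3$, this holds because $T^2=V^2y^*$. If $N\geq4$ and $\xi=0$, then \eqref{two} gives $\beta_2+\beta_{N-3}=0$, whereas $\beta_2\geq1$. This proves (a).

Choose $x\in V^2$ with $\xi(x)\neq0$. The cycle $xy^*$ spans $H^2(T)$. Hence every cycle in $T^k$ with $1\leq k\leq N-2$ is a boundary plus a multiple of $xy^*$, and has zero constant part. As $E^k=0$ for $k>N-2$, this proves (b).

\emph{Sufficiency.} Assume (a) and (b). Define $\phi$ by $\phi(vy^*)=\xi(v)$ and $\phi(E^2)=0$. By (a), it is a form of the required kind. Suppose that \eqref{van} fails, and let $j\leq N-1$ be least with $H^j(J)\neq0$. Since $J^0=0$, we have $j\geq1$. By Lemma \ref{low},
$$\Tor^{j-1}(J)=0,\qquad\Tor^j(J)=H^j(J).$$
So the map $E^{j-1}\to\Tor^{j-1}(K_\xi)$ in \eqref{les} is injective, and by \eqref{key} it is bijective. Exactness now shows that $H^j(J)\to E^j$ is injective. This gives a cycle in $\Der_{N-j}M$ with nonzero constant part, contrary to (b).
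\end{proof}

\begin{remark}\label{occur}
Condition (b) does not depend on the choice of generators, since $\theta_0=0$ means that $\theta(M)\subset M^+$. It implies that a nonzero $\theta\in(V^k)^*$ with $k<N$ cannot satisfy $\theta(dV)=0$. In particular, however the generators of a realization are chosen, each of them other than $y$ occurs in the differential of some generator.
\end{remark}

For a realization, the symbols $p$, $\alpha_k$ and $\beta_k$ will refer to an element $\xi$ as in (a). Thus $p=1$ or $2$.

\section{The branch $n\geq5$}

In this section $N\geq6$.

\subsection{Possible degrees}

\begin{lemma}\label{sym}
For a realization we have $p=2$, $\alpha_1\leq1$, and $\alpha_k=\alpha_{N-1-k}$ for $1\leq k\leq N-2$. Moreover,
$$\beta_k=0\ \text{ for }k\leq N-4,\qquad\beta_{N-3}=\beta_{N-2}=1.$$
\end{lemma}

\begin{proof}
Suppose that $p=1$. Then \eqref{two} gives $\beta_3+\beta_{N-4}=0$, contrary to \eqref{small}. So $p=2$, and $\beta_k$ is the number of monomials of degree $k$ and length at least two in $\Lambda W$. Now \eqref{two} reads
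$$\beta_{N-2}=1,\qquad\beta_2+\beta_{N-3}=1,\qquad\beta_k=0\ \text{ for }3\leq k\leq N-4.$$
If $\alpha_1\geq2$, then \eqref{one} gives $\alpha_{N-3}=\alpha_2+\beta_2\geq1$, and so $\beta_{N-2}\geq\alpha_1\alpha_{N-3}\geq2$. This is impossible. Hence $\alpha_1\leq1$, $\beta_2=0$ and $\beta_{N-3}=1$. We now have $\beta_k=[l\leq2]$ whenever $k+l=N-1$, so \eqref{one} becomes $\alpha_k=\alpha_l$.
\end{proof}

\begin{proposition}\label{deg}
If $M$ is a realization, then $N=4m+3$ for some $m\geq1$, and $V$ has a basis with degrees $2$, $3$, $2m+1$, $2m+2$, $2m+3$, $4m+3$.
\end{proposition}

\begin{proof}
We use Lemma \ref{sym} throughout. No nonzero monomial of $\Lambda W$ of degree $\leq N-2$ has length three or more. Indeed, deleting any one factor would leave degree at least $N-3$, so all the factors would have degree $1$, whereas $\alpha_1\leq1$.

Let $j$ be the least degree with $\alpha_j\neq0$. The quadratic monomial of degree $N-3$ has a factor of degree $j$. Otherwise, replacing one of its factors by an element of degree $j$ would give a nonzero quadratic monomial of smaller degree. Hence $2j\leq N-3$ and $\alpha_{j+2}=\alpha_{N-3-j}\neq0$. It follows that $\beta_{2j+2}\neq0$, so $2j+2\geq N-3$. Three cases remain.

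\smallskip
\noindent{\bf Case 1:} $N=2j+5$. From $\beta_{2j+1}=0$ we get $\alpha_{j+1}=0$, and then $\alpha_{j+3}=0$ by symmetry. So $\beta_{N-2}=\alpha_j\alpha_{j+3}+\alpha_{j+1}\alpha_{j+2}=0$, a contradiction.

\smallskip
\noindent{\bf Case 2:} $N=2j+4$. Since $\beta_{2j}=0$, the degree $j$ is odd. By symmetry, $\alpha_{j+1}=\alpha_{j+2}\neq0$. The square of an element of degree $j+1$ and a product of elements of degrees $j$ and $j+2$ give $\beta_{N-2}\geq2$, a contradiction.

\smallskip
\noindent{\bf Case 3:} $N=2j+3$. Here $\alpha_j\alpha_{j+1}=\beta_{N-2}=1$. By symmetry, $\alpha_j=\alpha_{j+1}=\alpha_{j+2}=1$, and the other $\alpha_k$ with $k\leq N-2$ vanish. Since $\beta_{2j}=1$, the degree $j$ is even, say $j=2m$. The formula $\dim V^{k+1}=\alpha_k+[k\leq2]$ and \eqref{top} give the stated degrees.
\end{proof}

\subsection{Realization when $n\geq5$}

\begin{proposition}\label{big}
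For $n\geq5$, the realizations are exactly the models in Theorem \ref{main}\,(3).
\end{proposition}

\begin{proof}
Let $M$ be a realization. By Proposition \ref{deg}, it has generators $x$, $q$, $a$, $z$, $w$, $y$ of the degrees listed in Theorem \ref{main}\,(3). Since $p=2$, we may choose them with $dq=x^2$. The subalgebra $S=\Lambda(x,q)$ has cohomology $\Q\oplus\Q x$.

For degree reasons,
$$da\in S,\qquad dz\in S\oplus\Q xa,\qquad dw\in S\oplus\Q xz\oplus\Q qa.$$
Consider $a$, $z$, $w$ in turn. In each case the component in $S$ is a cocycle of degree at least $4$. It is therefore exact in $S$, and we remove it by subtracting a primitive from the generator. Using $d^2w=0$, we obtain
$$da=0,\qquad dz=\lambda xa,\qquad dw=\mu(xz-\lambda qa)\qquad(\lambda,\mu\in\Q).$$

Now $d$ preserves the grading of $S\otimes\Lambda(a,z,w)$ by wordlength in $a,z,w$. The part of length $0$ is $S$. The part of length $1$ has a filtration with quotients $Sa$, $Sz$, $Sw$. Neither part has cohomology above degree $2m+5$, and $dy$ has degree $4m+4>2m+5$. So the components of $dy$ of lengths $0$ and $1$ are exact, and we remove them by changing $y$. The only other monomials of degree $4m+4$ are $z^2$ and $aw$. Hence
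$$dy=\gamma z^2+\delta aw\qquad(\gamma,\delta\in\Q).$$
By Remark \ref{occur}, both $q$ and $w$ occur in differentials, so $\lambda\mu\neq0$ and $\delta\neq0$. Rescale $a$ and $w$ so that $\lambda=\mu=1$. Then $0=d^2y=(2\gamma-\delta)xaz$, and rescaling $y$ gives $dy=z^2+2aw$.

Conversely, we check Proposition \ref{crit} for this model, with $\xi=x^*$. Here $V^{N-1}=0$ and $p=2$. By Lemma \ref{series}, modulo $t^{4m+2}$ we have
$$h(t)\equiv\frac{1+t^{2m+1}}{(1-t^{2m})(1-t^{2m+2})}\equiv1+t^{2m}+t^{2m+1}+t^{2m+2}+t^{4m}+t^{4m+1}.$$
The six exponents are $N-|v|$ for $v=y,w,z,a,q,x$, so (a) holds. Let $\theta$ be a cycle of degree less than $N$. By \eqref{lin}, $\theta_0(dy)=0$, so $\theta_0$ kills $a$, $z$ and $w$. Then $0=\theta_0(dw)=\theta_0(x)z-\theta_0(q)a$ shows that $\theta_0=0$. So (b) holds.
\end{proof}

\section{The branch $n\leq4$}

\subsection{The cases $n=1$ and $n=2$}

\begin{proposition}\label{n12}
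There is no $X$ with $\B(X)\simeq_\Q K(\Q,n)\times K(\Q,n+2)$ for $n=1$ or $n=2$.
\end{proposition}

\begin{proof}
The space $\B(X)$ is simply-connected, so $n\neq1$. If $n=2$, then \eqref{two} with $k=l=1$ gives $\beta_1=1$, whereas $\beta_1=0$.
\end{proof}

\subsection{The case $n=3$}

\begin{proposition}\label{n3}
For $n=3$, the only realization is the model in Theorem \ref{main}\,(1).
\end{proposition}

\begin{proof}
Let $M$ be a realization. With $(k,l)=(1,2)$, equation \eqref{two} reads $\binom{\alpha_1}{2}=p$. Hence $p=1$ and $\alpha_1=2$, and \eqref{one} gives $\alpha_2=2$. So $\dim V^2=3$ and $\dim V^3=2$.

Choose a basis $z,w$ of $V^3$, and write $dy=aw+bz$ with $a,b\in V^2$. By Remark \ref{occur} applied to $(V^3)^*$, the elements $a$ and $b$ are linearly independent. The equation $d^2y=0$ says that $a\,dw+b\,dz=0$ in the polynomial ring $\Lambda V^2$. Therefore $dz=ax$ and $dw=-bx$ for some $x\in V^2$. By Remark \ref{occur} applied to $(V^2)^*$, the elements $a,b,x$ span $V^2$. This is the stated model.

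Conversely, for this model take $\xi=x^*$. It kills $w^*(dy)=a$ and $z^*(dy)=b$. We have $p=1$ and $\alpha_1=\alpha_2=2$, so $h(t)\equiv1+2t+3t^2$ modulo $t^3$. This proves (a). If $\theta$ is a cycle of degree less than $4$, then $\theta_0(dy)=0$ shows that $\theta_0$ kills $a,b,z,w$, and $\theta_0(dz)=0$ shows that it kills $x$. This proves (b).
\end{proof}

\subsection{The case $n=4$}

\begin{proposition}\label{n4}
For $n=4$, the realizations are exactly the models in Theorem \ref{main}\,(2).
\end{proposition}

\begin{proof}
Let $M$ be a realization. Equations \eqref{one} and \eqref{two} give
$$\alpha_3=\alpha_1,\qquad\beta_3=1,\qquad\beta_2=p-1.$$
If $p=2$, then \eqref{small} gives $\alpha_1=2$ and $\beta_3=2\alpha_2$, which is impossible. So $p=1$, and \eqref{small} gives $\alpha_1\leq1$ and $\alpha_1\alpha_2=0$.

\smallskip
\noindent{\bf Case 1:} $\alpha_1=0$. Then $V^2=\Q x$ and $V^4=0$. Since $p=1$, we have $dV^3=0$. Write $dy=cx^3+\omega$ with $c\in\Q$ and $\omega\in\Lambda^2V^3$. By Remark \ref{occur}, $c\neq0$ and the alternating form $\omega$ on $(V^3)^*$ is nondegenerate. Rescaling $y$ and choosing a symplectic basis gives a model of the first type.

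\smallskip
\noindent{\bf Case 2:} $\alpha_1=1$. Then $\dim V^2=2$, $V^3=0$ and $V^4=\Q w$, and $dw=0$ for degree reasons. Write $dy=aw+f$ with $a\in V^2$ and $f\in\Lambda^3V^2$. By Remark \ref{occur}, $a\neq0$. Extend $a$ to a basis $a,x$ of $V^2$, and write $f=cx^3+ag$. Replacing $w$ by $w+g$ gives $dy=cx^3+aw$. By Remark \ref{occur} again, $c\neq0$. Dividing $y$ and $a$ by $c$ gives the model of the second type.

\smallskip
Conversely, for these models take $\xi=x^*$, so that $p=1$. In the first type $V^4=0$, and in the second $\xi$ kills $w^*(dy)=a$. Modulo $t^4$, Lemma \ref{series} gives
$$h(t)\equiv1+2rt^2+t^3\qquad\text{and}\qquad h(t)\equiv1+t+2t^3,$$
respectively. This proves (a).

Let $\theta$ be a cycle of degree less than $5$. Since $\theta_0(d_1y)=0$, the constant part kills every generator other than $x$. All generators other than $y$ are cocycles, so $\theta(dy)=\pm d\theta(y)=0$. Modulo the ideal generated by the generators other than $x$, we have $\theta(dy)\equiv3x^2\theta(x)$. Hence $\theta_0(x)=0$ as well, which proves (b).
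\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{big}, \ref{n12}, \ref{n3} and \ref{n4} give the list. Each algebra in it is a minimal Sullivan algebra on finitely many generators of degree at least $2$, and so is the model of a simply-connected $\pi$-finite space with rational homology of finite type. The listed models are pairwise non-isomorphic, since their graded spaces of generators differ.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ1}
Y. Bai, X. Liu and J. Zha, {\em On the rational realization of even-dimensional spheres and products of Eilenberg--MacLane spaces as classifying spaces}, arXiv:2609.04285 (2026).

\bibitem{BLZ}
Y. Bai, X. Liu and J. Zha, {\em A complete classification of the rational realization of gap-two products of Eilenberg--MacLane spaces as classifying spaces}, arXiv:2610.11671 (2026).

\bibitem{FHT}
Y. F\'elix, S. Halperin and J.-C. Thomas, {\em Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, New York, 2001.

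\bibitem{G}
J.-B. Gatsinzi, {\em The homotopy Lie algebra of classifying spaces}, J. Pure Appl. Algebra {\bf 120} (1997), 281--289.

\bibitem{LS}
G. Lupton and S. B. Smith, {\em Realizing spaces as classifying spaces}, Proc. Amer. Math. Soc. {\bf 144} (2016), 3619--3633.

\bibitem{May}
J. P. May, {\em Classifying spaces and fibrations}, Mem. Amer. Math. Soc. {\bf 1} (1975), no.~155.

\bibitem{St}
J. Stasheff, {\em A classification theorem for fibre spaces}, Topology {\bf 2} (1963), 239--246.

\bibitem{S}
D. Sullivan, {\em Infinitesimal computations in topology}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 47} (1977), 269--331.

\bibitem{W}
G. W. Whitehead, {\em Elements of homotopy theory}, Graduate Texts in Mathematics 61, Springer, New York, 1978.

\bibitem{Y}
T. Yamaguchi, {\em When is the classifying space for elliptic fibrations rank one?}, Bull. Korean Math. Soc. {\bf 42} (2005), 521--525.

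\end{thebibliography}

\end{document}
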